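\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\gquot}{/\!\!/}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}
\title{Lattice Triangles and the GIT Boundary of Quintic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, computer-free proof of Gallardo's theorem on the boundary of the GIT quotient of quintic surfaces. A single lemma on lattice triangles produces the four components and shows that they are disjoint. One number in the original statement has to be corrected: the largest component has dimension $7$, not $6$. We also prove directly that a normal quintic with only double points and minimal elliptic singularities is stable.
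\end{abstract}
\maketitle

\section{Introduction}

Smooth quintics in $\PP^3$ are surfaces of general type with $p_g=4$, $q=0$ and $K^2=5$, and their deformations were determined by Horikawa \cite{Hor}. The space of these quintics up to projective equivalence is compactified by the quotient
\[
\M=\PP(V)\gquot G,\qquad V=\C[x_0,x_1,x_2,x_3]_5,\qquad G=\SL(4,\C).
\]
The image in $\M$ of the strictly semi-stable locus is called the \emph{GIT boundary}. Gallardo \cite[Thm.~3.1]{Gal} described it, starting from a computer enumeration of the maximal non-stable sets of monomials. The purpose of this note is to obtain the description by hand, without those sets.

\subsection{Brief Description of the Results}

The boundary has four pairwise disjoint irreducible components, attached to the one-parameter subgroups
\begin{equation}\label{eq:ops}
\begin{aligned}
\lambda_1&=(1,0,0,-1), &\qquad \lambda_2&=(2,1,-1,-2),\\
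\lambda_3&=(4,2,-1,-5), & \lambda_4&=(2,1,0,-3).
\end{aligned}
\end{equation}
Theorem \ref{thm:main} gives their dimensions and the singularities of their generic members.

The proof rests on one observation. If a non-trivial torus fixes a semi-stable quintic, then the Newton polytope of the quintic is at most two-dimensional, and this forces a factorization
\[
(x_0x_1x_2x_3)^5=m^2\,m'\,m''
\]
into invariant monomials of degree five. Up to permutation, $m$ is $x_0^2x_1x_2x_3$ or $x_0^2x_1^2x_2$, and the list \eqref{eq:ops} follows in a few lines (Proposition \ref{prop:tori}). In particular the torus has rank one. The components are therefore disjoint, because the maximal tori of a stabilizer are conjugate. No comparison of degenerations of singularities is needed.

We recover the whole of \cite[Thm.~3.1]{Gal}, with one correction. The dimensions are $7,1,0,1$, whereas \cite{Gal} states $6,1,0,1$. Remark \ref{rmk:seven} locates the discrepancy and confirms the value $7$ by a second count.

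\subsection{Organization}
Section \ref{sec:git} classifies the tori that fix a semi-stable quintic. Section \ref{sec:boundary} deduces the theorem. Section \ref{sec:normal}, which is independent of that classification, treats the stability of normal quintics.

\subsection{Related Work}
The theorem, the subgroups \eqref{eq:ops} and the equations of the boundary surfaces are due to Gallardo. We refer throughout to the arXiv version of \cite{Gal}, and we use none of its results. General algorithms for such problems are given by Gallardo, Martinez-Garcia, Moon and Swinarski \cite{GMMS}. Studying a GIT boundary through Luna's theorem is standard; see Laza \cite{Laza} and \cite{Gal}.

The closest recent work is that of Shibata \cite{Shi1,Shi2}, who covers the boundary for hypersurfaces by images of weight-zero subspaces. For quintic threefolds he distinguishes the components by the non-conjugacy of their generic stabilizer tori. His list of subgroups comes from an algorithmic enumeration of maximal supports. Our disjointness argument also compares tori, but it does so at every boundary point.

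The step that replaces the enumeration is an application of the classical normality of lattice polygons \cite[\S 2.2]{CLS}, whose proof we include. Section \ref{sec:normal} uses the link between one-parameter subgroups and weighted blow-ups found in Hacking \cite{Hac} and Kim--Lee \cite{KL}.

\subsection{Notation}
We work over $\C$. A diagonal one-parameter subgroup (1-PS) of $G$ is written as an integer vector $a=(a_0,a_1,a_2,a_3)$ with $\sum a_i=0$. The monomial with exponent vector $u$ has weight $a\cdot u$. We write $p_i$ for the coordinate point at which $x_i\neq0$, and $\ell_{ij}$ for the line $(x_i=x_j=0)$.

A form $F\in V$ is \emph{semi-stable} if $0\notin\overline{G\cdot F}$. It is \emph{polystable} if $F\ne0$ and $G\cdot F$ is closed, and \emph{stable} if moreover its stabilizer $G_F$ is finite. Each point of $\M$ is represented by a polystable form, unique up to $G$ and scalars, and the surface \emph{parametrized} by the point is the one defined by this form. The point lies in the boundary exactly when $G_F$ is infinite.

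\section{Tori Fixing a Semi-stable Quintic}\label{sec:git}

\begin{lemma}\label{lem:triangle}
Let $P\subset\mathbb{R}^4$ be a lattice polytope of dimension at most two that contains $b=(\frac54,\frac54,\frac54,\frac54)$. Then there are lattice points $u,v,w\in P$, not necessarily distinct, with
\[
2u+v+w=(5,5,5,5).
\]
\end{lemma}

\begin{proof}
Among the lattice simplices in $P$ that contain $b$, take one with the fewest lattice points. Its only lattice points are its vertices $q_0,\dots,q_r$, since otherwise we could subdivide it. As $r\le2$, the vectors $q_j-q_0$ form a basis of the group of integer vectors in their real span; for $r=2$ this is Pick's theorem. The vector $4(b-q_0)$ is integral, so the barycentric coordinates of $b$ lie in $\frac14\mathbb{Z}$. Thus $4b$ is a sum of four vertices. There are at most three vertices, so one is repeated.
\end{proof}

\begin{prop}\label{prop:tori}
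Let $S\subset G$ be a non-trivial torus that fixes a semi-stable quintic form $F$. Then $S$ is conjugate to the image of exactly one of $\lambda_1,\dots,\lambda_4$. In particular, $\dim S=1$.
\end{prop}

\begin{proof}
Diagonalize $S$, and let $P$ be the convex hull of the exponent vectors of $F$. Every 1-PS $a$ of $S$ vanishes on $P$, and the points of $P$ have coordinate sum five, so $\dim P\le2$. Also $b\in P$, since a separating hyperplane would give a 1-PS driving $F$ to $0$.

Fix $u,v,w$ as in Lemma \ref{lem:triangle}. Their entries are non-negative, so those of $u$ are at most $2$. After permuting the coordinates there are two possibilities for $u$. In each we solve the equations
\[
\textstyle\sum a_i=a\cdot u=a\cdot v=0,
\]
which hold for every 1-PS $a$ of $S$.

\smallskip
\textbf{Case $u=(2,1,1,1)$.} Here $a_0=0$ and $v+w=(1,3,3,3)$. Exchanging $v$ and $w$ if necessary, assume $v_0=0$. Up to permuting the last three coordinates,
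\[
v=(0,3,2,0),\quad (0,3,1,1)\quad\text{or}\quad(0,2,2,1).
\]
Accordingly, $a$ is a multiple of
\[
(0,2,-3,1),\quad(0,0,1,-1)\quad\text{or}\quad(0,1,-1,0).
\]
These are permutations of $\lambda_4$, $\lambda_1$ and $\lambda_1$.

\smallskip
\textbf{Case $u=(2,2,1,0)$.} Here $a=(s,\,t-s,\,-2t,\,t)$ and $v+w=(1,1,3,5)$. We may assume $v_1=0$. Put $j=v_2\in\{0,1,2,3\}$.

If $v=(0,0,j,5-j)$, then $(5-3j)t=0$. So $a$ is a multiple of $(1,-1,0,0)$, a permutation of $\lambda_1$.

If $v=(1,0,j,4-j)$, then $s=(3j-4)t$. So $a$ is a multiple of
\[
(3j-4,\;5-3j,\;-2,\;1).
\]
This is a permutation of $-\lambda_3$ for $j=0,3$, and of $\lambda_2$ for $j=1,2$.

\smallskip
In every case the solutions form a line, so $S$ is conjugate to the image of some $\lambda_k$. The $\lambda_k$ are primitive, and no two agree up to order and sign. Hence their images are pairwise non-conjugate.
\end{proof}

Let $V_k\subset V$ be the subspace fixed by $\lambda_k$. Then
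\begin{equation}\label{eq:fixed}
\begin{aligned}
V_1&=\{\,x_0^2x_3^2f_1(x_1,x_2)+x_0x_3f_3(x_1,x_2)+f_5(x_1,x_2)\,\},\\
V_2&=\langle\, x_0x_1^2x_3^2,\;\; x_0^2x_2^2x_3,\;\; x_0x_1x_2^3,\;\; x_1^3x_2x_3\,\rangle,\\
V_3&=\langle\, x_0^2x_1x_3^2,\;\; x_1^3x_2x_3,\;\; x_0x_2^4\,\rangle,\\
V_4&=\langle\, x_0x_1x_2^2x_3,\;\; x_0^3x_3^2,\;\; x_1^3x_2x_3,\;\; x_2^5\,\rangle,
\end{aligned}
\end{equation}
where $f_d$ ranges over the binary forms of degree $d$. Indeed, for an exponent vector $u$ of degree five, the four conditions $\lambda_k\cdot u=0$ read
\[
u_0=u_3,\quad u_2-u_1=2(u_0-u_3),\quad 9u_0+7u_1+4u_2=25,\quad 5u_0+4u_1+3u_2=15,
\]
and in the second one the degree forces $u_0-u_3=\pm1$.

Let $C_k$ be the centralizer of $\lambda_k$ in $G$. It acts on $V_k$ through the reductive group $R_k=C_k/\lambda_k(\C^*)$. The group $C_1$ consists of the elements preserving $\langle x_0\rangle$, $\langle x_1,x_2\rangle$ and $\langle x_3\rangle$, so $\dim R_1=4$. For $k\geq2$, the group $C_k$ is the diagonal torus and $\dim R_k=2$.

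\begin{lemma}\label{lem:generic}
A generic $F\in V_k$ has a closed $R_k$-orbit and a finite stabilizer in $R_k$.
\end{lemma}

\begin{proof}
By the Hilbert--Mumford criterion \cite[Thm.~2.1]{MFK}, it suffices to show that a 1-PS $a$ of $C_k$ having only non-negative weights on $F$ is a multiple of $\lambda_k$.

For $k\ge2$, let $m,m',m''$ be the first three monomials listed in \eqref{eq:fixed}. They satisfy $m^2m'm''=(x_0x_1x_2x_3)^5$, which has weight zero, so all three have weight zero. Their exponent vectors are linearly independent, so $a$ is a multiple of $\lambda_k$.

For $k=1$, assume that $f_1\neq0$ and that $f_5$ has no repeated factor. Choose a basis $x_1,x_2$ of $\langle x_1,x_2\rangle$ in which $a$ is diagonal and $a_1\ge a_2$. The term $x_0^2x_3^2f_1$ gives $a_1+2a_2\le0$. Since $x_1^2\nmid f_5$, the term $f_5$ gives $a_1+4a_2\ge0$. Hence $a_2\ge0$, and then $a_1=a_2=0$.
\end{proof}

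\section{Minimal Orbits and the Boundary Components}\label{sec:boundary}

Following \cite{Gal}, put $\lambda_5=(3,0,-1,-2)$ and $\lambda_6=(5,1,-2,-4)$. We say that a subset of $\M$ is \emph{associated} to a 1-PS if it is the image of the semi-stable forms fixed by that 1-PS. Passing to the limit shows that it is then also the image of the semi-stable forms having only non-negative weights.

\begin{thm}\label{thm:main}
The GIT boundary of $\M$ has exactly four irreducible components $\Lambda_1,\dots,\Lambda_4$. They are pairwise disjoint, and their dimensions are $7$, $1$, $0$ and $1$. The component $\Lambda_k$ is associated to $\lambda_k$; in addition, $\Lambda_3$ is associated to $\lambda_6$, and $\Lambda_4$ to $\lambda_5$.

The surface $X_k$ parametrized by a generic point of $\Lambda_k$ is defined by a generic form in $V_k$, and its singularities are as follows.
\begin{enumerate}
\item $X_1$ is normal, and its singular locus consists of two triple points (type $V_{24}^*$). Each has Milnor number $24$, geometric genus $3$ and modality $7$.
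\item The singular locus of $X_2$ is a union of three lines. Two of its points are triple points of $X_2$, and the others are double points.
\item The singular locus of $X_3$ consists of a line and an isolated triple point (type $V_{24}^{*1}$) with Milnor number $24$, geometric genus $2$ and modality $5$. One point of the line is a triple point, and the others are double points.
\item The singular locus of $X_4$ consists of a line and an isolated triple point (type $V_{22}'$) with Milnor number $22$, geometric genus $2$ and modality $5$. Every point of the line is a double point.
\end{enumerate}
\end{thm}

The symbols in parentheses are names, quoted from \cite{Gal}, for the quasi-homogeneous germs obtained by setting $x_3=1$ in \eqref{eq:fixed}. We compute the invariants from these equations and do not use classification tables.

We need two general theorems on a reductive group $G$ acting linearly on a vector space $V$.
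\begin{itemize}
\item (Matsushima \cite{Mat}.) A vector with closed orbit has a reductive stabilizer.
\item (Luna \cite{Luna}.) Let $S\subset G$ be a torus with centralizer $C$. Then $\C[V^S]^C$ is a finite module over $\C[V]^G$, and a vector of $V^S$ has closed $G$-orbit if and only if it has closed $C$-orbit.
\end{itemize}
Luna's theorem is usually stated for the normalizer of $S$, in which $C$ has finite index.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{The components.} By Luna's theorem, $\PP(V_k)\gquot C_k\to\M$ is a finite morphism. Its image $\Lambda_k$ is closed and irreducible, and it consists of the points represented by polystable forms in $V_k$. These forms have infinite stabilizers, so $\Lambda_k$ lies in the boundary. By Lemma \ref{lem:generic}, a generic form in $V_k$ is polystable, and
\[
\dim\Lambda_k=\dim V_k-\dim R_k-1.
\]
The four values are $12-4-1=7$, \ $4-2-1=1$, \ $3-2-1=0$ and $4-2-1=1$.

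Now let $F$ be a polystable form representing a boundary point. The point lies in $\Lambda_k$ if and only if $G_F$ contains a conjugate of $\lambda_k(\C^*)$. The group $G_F$ is infinite and reductive, so it contains a non-trivial torus. By Proposition \ref{prop:tori}, all its non-trivial tori have dimension one. They are therefore maximal, hence conjugate to one another. The same proposition now shows that the point lies in exactly one $\Lambda_k$. Thus the boundary is the disjoint union of the $\Lambda_k$.

Finally, $\lambda_5$ and $\lambda_6$ are permutations of $-\lambda_4$ and $-\lambda_3$, so they give $\Lambda_4$ and $\Lambda_3$.

\smallskip
\textbf{The singular loci.} Each $V_k$ is spanned by monomials without a common factor, so its base locus lies in the six coordinate lines. By Bertini's theorem, so does $\Sing X_k$.

The multiplicity of $X_k$ at a generic point of $\ell_{ij}$ is $\min(u_i+u_j)$, and its multiplicity at $p_i$ is $\min(5-u_i)$, where $u$ runs over the exponent vectors in \eqref{eq:fixed}. This gives
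\[
\begin{array}{c|cccccc|cccc}
 &\ell_{01}&\ell_{02}&\ell_{03}&\ell_{12}&\ell_{13}&\ell_{23}&p_0&p_1&p_2&p_3\\ \hline
X_1&0&0&0&1&0&0&3&0&0&3\\
X_2&2&1&1&2&1&2&3&2&2&3\\
X_3&1&1&1&1&0&2&3&2&1&3\\
X_4&0&1&0&0&0&2&2&2&0&3
\end{array}
\]
On each coordinate line contained in $X_k$, the group $\lambda_k(\C^*)$ acts transitively away from the two coordinate points, so the multiplicity is constant there. Hence
\begin{gather*}
\Sing X_1=\{p_0,p_3\},\qquad \Sing X_2=\ell_{01}\cup\ell_{12}\cup\ell_{23},\\
\Sing X_3=\Sing X_4=\ell_{23}\sqcup\{p_3\},
\end{gather*}
with the stated multiplicities. The hypersurface $X_1$ is normal because its singularities are isolated.

\smallskip
\textbf{The isolated singularities.} Exchanging $x_0$ and $x_3$ preserves $X_1$, so it suffices to consider $p_3\in X_k$ for $k=1,3,4$. Write $\lambda_k=(a_0,a_1,a_2,a_3)$. The local equation $f$, obtained by setting $x_3=1$, is quasi-homogeneous with weights $w_i=a_i-a_3$ and degree $d=-5a_3$. Put $e=d-w_0-w_1-w_2$. For any quasi-homogeneous isolated singularity in three variables:
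\begin{itemize}
\item the Milnor number is $\mu=\prod_i(d/w_i-1)$ \cite{MO};
\item the geometric genus is the number of monomials of weight at most $e$ \cite{MT,Wat};
\item the modality equals the inner modality, that is, the dimension of the part of degree at least $d$ of the Milnor algebra $\C[x_0,x_1,x_2]/(\partial f)$ \cite{Gab,Var}.
\end{itemize}
The Milnor algebra is Gorenstein with socle in degree $d+2e$, so the modality is also the dimension of its part of degree at most $2e$. In our three cases the partial derivatives of $f$ have degree at least $d-w_0>2e$. The modality is therefore the number of monomials of weight at most $2e$. We find
\[
\begin{array}{c|c|c|c|l|l}
k&(w_0,w_1,w_2;d)&e&\mu&\text{weight}\le e&e<\text{weight}\le 2e\\ \hline
1&(2,1,1;5)&1&24&1,\ x_1,\ x_2&x_0,\ x_1^2,\ x_1x_2,\ x_2^2\\
3&(9,7,4;25)&5&24&1,\ x_2&x_0,\ x_1,\ x_2^2\\
4&(5,4,3;15)&3&22&1,\ x_2&x_0,\ x_1,\ x_2^2
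\end{array}
\]
So the geometric genera are $3,2,2$ and the modalities are $7,5,5$.
\end{proof}

\begin{rmk}\label{rmk:seven}
In \cite{Gal} the dimension of $\Lambda_1$ is computed as $12-5-1$, by subtracting $\dim C_1=5$. But $\lambda_1(\C^*)\subset C_1$ acts trivially on $V_1$, so the orbits have dimension at most four.

The value $7$ can also be seen geometrically. A projective equivalence between two generic surfaces in $\PP(V_1)$ preserves the pair of singular points $\{p_0,p_3\}$. It also preserves the pair of double planes $(x_3=0)$, $(x_0=0)$ in their tangent cones. So it acts linearly on $x_1,x_2$ and rescales $x_0x_3$. The rational function $f_3^2/(f_1f_5)$ on $\PP^1$, taken up to $\operatorname{PGL}(2,\C)$, is therefore an invariant of the surface. Its three double zeros and six poles have $9-3=6$ moduli, and its constant factor is a seventh.
\end{rmk}

\section{Stability of Normal Quintics}\label{sec:normal}

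The stability criteria \cite[Cor.~2.6 and Prop.~4.10]{Gal} were derived from the computer enumeration and from tables of log canonical thresholds, respectively. They too have a direct proof.

\begin{lemma}\label{lem:genus}
Let $f(x_0,x_1,x_2)$ define an isolated singularity at the origin. Suppose that, for some positive integer weights $w$, every monomial of $f$ has weight at least $w_0+w_1+2w_2$. Then the singularity has geometric genus at least two.
\end{lemma}

\begin{proof}
The geometric genus is the colength of the adjoint ideal (see \cite{Lau} and \cite[Prop.~9.3.48]{Laz}). We may take the $w_i$ without common factor. The exceptional divisor of the $w$-weighted blow-up of $\C^3$ then has discrepancy $w_0+w_1+w_2-1$. So every $g$ in the adjoint ideal satisfies
\[
\operatorname{ord}_w g\ \ge\ \operatorname{ord}_w f-(w_0+w_1+w_2-1)\ >\ w_2 .
\]
Hence $1$ and $x_2$ are linearly independent modulo this ideal.
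\end{proof}

\begin{prop}\label{prop:normal}
A normal quintic surface that is not stable has a singular point of geometric genus at least two, which is either a triple point with non-reduced tangent cone or a point of multiplicity at least four.
\end{prop}

\begin{proof}
By the Hilbert--Mumford criterion, in suitable coordinates all monomials of the equation $F$ have non-negative weight for a 1-PS with $a_0\ge a_1\ge a_2\ge a_3$ and $a_0>0$. Since $x_0\nmid F$, we have $a_1\ge0$. Since the surface is not singular along $\ell_{01}$, some monomial of $F$ has degree at most one in $x_0,x_1$, so $a_0+4a_2\ge0$. It follows that $a_0+2a_2>0$ and $a_0+3a_2>0$.

The monomials $x_0^2x_3^3$ and $x_0x_1^2x_3^2$ thus have negative weights, namely $-(a_0+3a_2)-3a_1$ and $-(a_0+2a_2)$. Discarding all monomials whose weight is at most one of these, we get
\[
F=x_3^2x_0^2\,g_1+x_3\,g_4+g_5,
\]
where $g_d$ is a form of degree $d$ in $x_0,x_1,x_2$, possibly zero. So $p_3$ has the stated multiplicity and tangent cone. It remains to find weights for $f=x_0^2g_1+g_4+g_5$ as in Lemma \ref{lem:genus}.

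If $g_1=0$, take $w=(1,1,1)$.

If $a_2\le0$, take $w_i=a_i-a_3$. These are positive because $w_2=a_0+a_1+2a_2>0$. Every monomial of $f$ has weight at least $-5a_3\ge a_2-5a_3=w_0+w_1+2w_2$.

Suppose finally that $g_1\ne0$ and $a_2>0$. The monomial $x_0^2x_1x_3^2$ has weight $-a_1-2a_2<0$. So $g_1$ is a multiple of $x_0$, and the presence of $x_0^3x_3^2$ gives $a_0\ge2a_1+2a_2$. Then $x_1^3x_2x_3$ has weight $2a_1-a_0<0$, so every monomial of $g_4$ other than $x_1^4$ is divisible by $x_0$. The weights of $x_1^4x_3$ and $x_0x_2^3x_3$ add up to $2a_1+a_2-a_0<0$, so one of them is absent from $F$. Take $w=(2,1,1)$ if the first is absent, and $w=(5,4,3)$ if the second is.
\end{proof}

\begin{cor}
A normal quintic surface is stable if each of its singular points is a double point, a triple point with reduced tangent cone, or a minimal elliptic singularity.
\end{cor}

\begin{proof}
Minimal elliptic singularities are the Gorenstein singularities of geometric genus one \cite[Thm.~3.10]{Lau2}, so this follows from Proposition \ref{prop:normal}.
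\end{proof}

\end{document}
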